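\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{AAA}{Theorem A}
\newtheorem*{BBB}{Theorem B}
\newtheorem*{CCC}{Theorem C}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\e{\varepsilon}
\newcommand\na{\nabla}
\newcommand\cN{\mathcal N}
\newcommand\cA{\mathcal A}
\newcommand\sT{\mathscr T}
\newcommand\sD{\mathscr D}
\newcommand\X[1]{\chi_{\{#1\}}}
\renewcommand\phi\varphi
\DeclareMathOperator\dist{dist}
\DeclareMathOperator*\osc{osc}

\title[Optimal boundary regularity for a two-phase problem]
{Optimal boundary regularity and stratification of contact points for a two-phase variational problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

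\begin{document}

\begin{abstract}
We determine the optimal regularity, up to the fixed boundary, of minimizers of the two-phase functional
$\int_\Omega|\na u|^p+\Lambda\X{u>0}$ with smooth Dirichlet datum $g$, for every $1<p<\infty$ and in every dimension.
The sharp modulus of continuity is $r|\log r|^{1/(p+1)}$. At every boundary point where $g$ vanishes with nonzero
tangential gradient, the gradient of every minimizer blows up according to an explicit law. Near such points the free
boundary is $C^1$ up to $\partial\Omega$ and tangent to it, but it is not $C^{1,\alpha}$ for any $\alpha>0$.
At all other zeros of $g$ the minimizer is differentiable, and the contact is again tangential.
No monotonicity formula is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain of class $C^2$, let $g\in C^2(\R^N)$ and let $1<p<\infty$.
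We consider minimizers of
\begin{equation}\label{J}
J(u):=\int_\Omega|\na u|^p+\lambda_+^p\X{u>0}+\lambda_-^p\X{u\le0},\qquad u\in g+W^{1,p}_0(\Omega),
\end{equation}
where $\Lambda:=\lambda_+^p-\lambda_-^p>0$. Up to an additive constant, $J(u)=\int_\Omega|\na u|^p+\Lambda\X{u>0}$.

Inside $\Omega$ the optimal regularity of minimizers is Lipschitz continuity. For $p=2$ this was proved by Alt,
Caffarelli and Friedman \cite{ACF} with their monotonicity formula. For general $p$ it is due to Dipierro and
Karakhanyan \cite{DK}, who replaced that formula by a dichotomy between flatness and linear growth;
see also \cite{BF,DPHN,DS}.

Less is known at the fixed boundary. For the singularly perturbed problem with $p=2$, Gurevich \cite{G} obtained
Lipschitz bounds up to $\partial\Omega$ when the gradient of the datum vanishes on its zero set, and observed that such
bounds can fail otherwise. The one-phase problem for general $p$ is treated in \cite{K}. For $p=2$, Karakhanyan,
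Kenig and Shahgholian \cite{KKS} proved that the free boundary meets $\partial\Omega$ tangentially at points where
the datum vanishes to order higher than one. Karakhanyan and Shahgholian \cite{KS} studied contact angles for
Lipschitz data when the minimizer grows linearly.

These results do not describe the basic two-phase situation, in which a smooth datum changes sign transversally.
We show that linear growth \emph{never} holds there. If $g(y)=0$ and the tangential gradient $\na_Tg(y)$ is not zero,
then along the inner normal at $y$
$$
u(x)\sim-\Big(\frac{(p+1)\,\Lambda\,|\na_Tg(y)|}{\pi\,p\,(p-1)^{3/2}}\,\log\frac1{|x-y|}\Big)^{\frac1{p+1}}|x-y| .
$$
This law does not depend on the dimension, on the domain, or on the values of $g$ away from $y$. We also prove that
no datum produces a worse modulus of continuity, and we describe the free boundary near the contact set.
To our knowledge the sharp modulus, the blow-up law and the shape of the free boundary at transversal zeros are
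new also for $p=2$, where the modulus is $r|\log r|^{1/3}$.

We obtain nothing new about singular points of the free boundary away from $\partial\Omega$. In particular we do not
decide whether they can occur when $N=3$; for the best known bound in the one-phase case see \cite{DNY}.

\section*{Basic Notations}
\begin{tabbing}
$\|F\|_B$\hspace{2.2cm}\= the averaged norm $(\fint_B|F|^2)^{1/2}$,\\
$\tau B$\> the ball concentric with $B$, with radius multiplied by $\tau$,\\
$d(x)$, $n(y)$\> the distance from $x$ to $\partial\Omega$, and the inner unit normal at $y\in\partial\Omega$,\\
$\Gamma$\> the free boundary $\partial\{u>0\}\cap\Omega$,\\
$\ell(r)$, $\Lambda_0$\> $\ell(r)=\log(e+1/r)$ and $\Lambda_0=\Lambda/(p-1)$,\\
$\cA(\xi)$\> the matrix $I+(p-2)\,\xi\otimes\xi/|\xi|^2$, for $\xi\ne0$,\\
$\cN\phi$\> $\cA(\na\phi):D^2\phi=|\na\phi|^{2-p}\Delta_p\phi$, defined where $\na\phi\neq0$,\\
$L$\> the operator $\cA(e_N):D^2=\partial_1^2+\dots+\partial_{N-1}^2+(p-1)\partial_N^2$.
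\end{tabbing}
Unless we say otherwise, constants depend only on $N,p,\Lambda,\Omega$ and $\|g\|_{C^2(\overline\Omega)}$.

\section{Main Results}

\subsection{Setup}
Throughout, $u$ is any minimizer of \eqref{J}. Since $u\in C(\overline\Omega)$, the free boundary can reach
$\partial\Omega$ only on $Z:=\{y\in\partial\Omega: g(y)=0\}$. We split $Z$ into transversal and degenerate points,
$$
\sT:=\{y\in Z:\na_Tg(y)\ne0\},\qquad \sD:=Z\setminus\sT,
$$
and we put
$$
c_*:=\frac{(p+1)\Lambda}{\pi\,p\,(p-1)^{3/2}},\qquad
m_y(r):=\Big(c_*|\na_Tg(y)|\log\frac1r\Big)^{\frac1{p+1}}.
$$

\begin{AAA}
There is a constant $C$ such that
$$
|\na u(x)|\le C\,\ell(d(x))^{\frac1{p+1}}\ \text{ a.e. in }\Omega,\qquad
|u(x)-u(z)|\le C|x-z|\,\ell(|x-z|)^{\frac1{p+1}}\ \text{ for }x\ne z\text{ in }\overline\Omega .
$$
Moreover, $u$ is Lipschitz continuous in $\overline\Omega$ if and only if $\sT=\emptyset$.
\end{AAA}

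\begin{BBB}
Let $y\in Z$ and let $x\to y$ in $\Omega$.
\begin{itemize}
\item If $y\in\sD$, then $u(x)=s\,d(x)+o(|x-y|)$ for some $s\in\R$.
\item If $y\in\sT$, then, uniformly for $y$ in compact subsets of $\sT$,
\begin{equation}\label{law}
u(x)=\na_Tg(y)\cdot(x-y)-(1+o(1))\,m_y(|x-y|)\,d(x)+o(|x-y|).
\end{equation}
\end{itemize}
In both cases the contact is tangential: $d(x)=o(|x-y|)$ as $x\to y$ along $\Gamma$.
\end{BBB}

\begin{CCC}
Let $y_0\in\sT$ and write $r(x):=\dist(x,Z)$. As $x\to y_0$ in $\Omega$, outside a null set,
\begin{equation}\label{grad}
\na u(x)=-m_{y_0}(r(x))\,\big(n(y_0)+o(1)\big).
\end{equation}
Near $y_0$ we have $\Gamma=\{u=0\}\cap\Omega$, and $\Gamma\cup Z$ is a $C^1$ hypersurface with boundary $Z$,
tangent to $\partial\Omega$ along $Z$. Furthermore
\begin{equation}\label{depth}
d(x)=(1+o(1))\,\frac{|\na_Tg(y_0)|\,r(x)}{m_{y_0}(r(x))}\qquad\text{as }x\to y_0\text{ along }\Gamma,
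\end{equation}
so this hypersurface is not $C^{1,\alpha}$ at $y_0$ for any $\alpha>0$.
\end{CCC}

\begin{corollary}\label{cor}
With the convention that the maximum is $0$ when $Z=\emptyset$,
$$
\operatorname*{ess\,lim\,sup}_{d(x)\to0}\ \frac{|\na u(x)|^{p+1}}{\log(1/d(x))}=c_*\max_Z|\na_Tg| .
$$
\end{corollary}

\subsection{Strategy of the proofs}
The following heuristic explains the exponent. Where $|\na u|\approx M\gg1$, the free boundary condition
$|\na u^+|^p-|\na u^-|^p=\Lambda_0$ says that the two slopes differ by a factor $1+\kappa$, with
$\kappa\approx\Lambda_0/(pM^p)$. Hence $v=u-\kappa u^+$ is nearly $p$-harmonic across $\Gamma$.
The corner has moved into the boundary datum $g-\kappa g^+$, where it has size $\kappa|\na_Tg|$.
A corner in the datum changes the normal derivative at a constant rate in $t=\log(1/r)$. This leads to
$$
\frac{dM}{dt}=\frac{|\na_Tg|}{\pi\sqrt{p-1}}\cdot\frac{\Lambda_0}{pM^p},
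\qquad\text{that is,}\qquad M^{p+1}\sim c_*|\na_Tg|\,t .
$$

The proofs rest on one algebraic identity, \eqref{id} below. It shows that $v$ is a supersolution for test functions
with large gradient and a subsolution for test functions with small gradient. It also gives interior estimates which
are uniform as the slope tends to infinity. A barrier with constant $\kappa$ bounds the slope at scale $r$ by
$C(M+M^{-p}\log\frac1r)$ for every large $M$, and optimizing in $M$ gives Theorem A. For Theorem B we first show that
the normal slope at a transversal point is $-\infty$. We then use barriers in which $\kappa$ varies slowly with $t$.

\subsection{Structure of the paper}
Section \ref{sec:tec} contains the touching lemma, the interior estimates and the model functions.
Theorems A, B and C are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}.

\section{Technicalities}\label{sec:tec}

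\subsection{Known facts}
By truncation, $|u|\le\sup_{\partial\Omega}|g|$. Since $u$ is a quasiminimizer of $\int(|\na u|^p+1)$, it is continuous
in $\overline\Omega$; see \cite[Chapter 7]{Giu}. From \cite[Section 3.5]{DK} we take the non-degeneracy of the
positive phase: for some $c=c(N,p,\Lambda)>0$,
\begin{equation}\label{nondeg}
\sup_{B_r(x)}u^+\ge cr\qquad\text{if }x\in\Gamma\text{ and }B_r(x)\subset\Omega\text{ is a small ball}.
\end{equation}
Set $V(\xi):=|\xi|^{\frac{p-2}2}\xi$ and
$$
W(\xi,q):=|\xi|^p-|q|^p-p|q|^{p-2}q\cdot(\xi-q).
$$
It is standard that $W(\xi,q)$ is comparable to $|V(\xi)-V(q)|^2$, with constants depending only on $p$.

We use the comparison principle and the interior $C^{1,\alpha}$ estimate for $p$-harmonic functions. We also use
Lieberman's estimate \cite{L}: a bounded $p$-harmonic function with $C^2$ data on a $C^2$ portion of the boundary is
$C^{1,\alpha}$ up to that portion, with bounds depending on these norms. Finally, by \cite[Theorem 6.4]{DSV} there are
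$C,\gamma>0$, depending on $N$ and $p$, such that every $p$-harmonic $h\in W^{1,p}(B)$ satisfies
\begin{equation}\label{decay}
\Big\|V(\na h)-\fint_{\tau B}V(\na h)\Big\|_{\tau B}\le C\tau^\gamma\,\|V(\na h)-\zeta\|_B
\qquad\text{for }\tau\in(0,1),\ \zeta\in\R^N .
\end{equation}

\subsection{Rescaling one phase}
Normalizing the two phases by different factors is a familiar device in two-phase problems; see for instance
\cite{DFS}. For $\theta\in(0,1]$ put
$$
v_\theta:=\theta u^+-u^-,\qquad \delta:=\theta^{-p}-1 .
$$
Among functions with its own boundary values, $v_\theta$ minimizes the integral of
$I(w):=(1+\delta\X{w>0})|\na w|^p+\Lambda\X{w>0}$. Expanding $W$, we find that for every $q\in\R^N$
\begin{equation}\label{id}
\begin{split}
I(w)={}&(1+\delta\X{w>0})\,W(\na w,q)+p|q|^{p-2}q\cdot\na(w+\delta w^+)\\
&-(p-1)|q|^p-(p-1)\big(\delta|q|^p-\Lambda_0\big)\X{w>0}.
\end{split}
\end{equation}
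Our first use of \eqref{id} is a calibration argument in the style of Weierstrass.

\begin{lemma}\label{touch}
Let $\phi$ be $C^2$ near $z\in\Omega$, with $\na\phi(z)\ne0$.
\begin{itemize}
\item[(i)] If $v_\theta-\phi$ has a local minimum at $z$ and $\cN\phi(z)>0$, then $u(z)=0$ and
$\delta|\na\phi(z)|^p\le\Lambda_0$.
\item[(ii)] If $v_\theta-\phi$ has a local maximum at $z$ and $\cN\phi(z)<0$, then $u(z)=0$ and
$\delta|\na\phi(z)|^p\ge\Lambda_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $v=v_\theta$ and assume $\phi(z)=v(z)$. In case (i) replace $\phi$ by $\phi-\e|x-z|^2+\e r^2/2$, with $\e$ and then
$r$ small. Then $\Delta_p\phi>0$ in $B_r(z)$, and $D:=\{v<\phi\}\cap B_r(z)$ is open, nonempty and compactly contained in
$B_r(z)$. We compare $v$ with the function equal to $\phi$ in $D$ and to $v$ elsewhere. Using \eqref{id} with
$q=\na\phi(x)$, dropping $W\ge0$ and integrating by parts, we get
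\begin{align*}
0\ge\int_D\big(I(v)-I(\phi)\big)\ge{}& p\int_D\big(\phi+\delta\phi^+-v-\delta v^+\big)\Delta_p\phi\\
&+(p-1)\int_D\big(\X{\phi>0}-\X{v>0}\big)\big(\delta|\na\phi|^p-\Lambda_0\big).
\end{align*}
The first integral on the right is positive. For small $r$, the second one vanishes if $u(z)\ne0$, and it is nonnegative
if $\delta|\na\phi(z)|^p>\Lambda_0$. This proves (i). For (ii) we perturb $\phi$ in the opposite direction and take
$D=\{v>\phi\}\cap B_r(z)$. The same inequality holds, and in each integral both factors change sign.
\end{proof}

\subsection{Interior estimates for large slopes}
We need the interior Lipschitz estimate of \cite{DK} with a constant that is linear in the oscillation of $u$, so we
include a proof. The idea of separating large slopes from bounded ones is that of De Silva and Savin \cite{DS}.
In this subsection constants depend only on $N$ and $p$.

\begin{lemma}\label{flat}
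There are $\e_0,C>0$ with the following property. Let $B\subset\Omega$ be a ball, $\zeta\ne0$ and $\e\le\e_0$, and assume
$\|V(\na u)-\zeta\|_B\le\e|\zeta|$ and $\Lambda\le\e|\zeta|^2$. Then $|V(\na u)-\zeta|\le C\e|\zeta|$ a.e. in $\frac12B$,
and $\na u/|\na u|$ has a H\"older continuous representative there.
\end{lemma}

\begin{proof}
For any $\zeta\ne0$ define $\theta(\zeta)$ by $\delta=\Lambda_0/|\zeta|^2$, and for a ball $B'\subset\Omega$ set
$$E(\zeta,B'):=\|V(\na v_{\theta(\zeta)})-\zeta\|_{B'}.$$
We claim that there are $\tau,\e_1\in(0,1)$ such that, if $E:=E(\zeta,B')\le\e_1|\zeta|$ and $\delta\le\e_1$, then
\begin{equation}\label{step}
E(\zeta',\tau B')\le\tfrac12E\quad\text{and}\quad|\zeta'-\zeta|\le CE\qquad\text{for some }\zeta'.
\end{equation}

Let $v=v_{\theta(\zeta)}$, let $h$ be its $p$-harmonic replacement in $B'$, and let $V(q)=\zeta$, so that
$|q|^p=|\zeta|^2$. In \eqref{id} the last term vanishes, and the integral of the second one depends only on the
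boundary values. Hence $\int_{B'}W(\na v,q)\le(1+\delta)\int_{B'}W(\na h,q)$. As $h$ is $p$-harmonic,
$$
0\le\int_{B'}W(\na v,\na h)=\int_{B'}\big(W(\na v,q)-W(\na h,q)\big)\le\delta\int_{B'}W(\na h,q).
$$
It follows that $\|V(\na h)-\zeta\|_{B'}\le CE$ and $\|V(\na v)-V(\na h)\|_{B'}\le C\sqrt\delta\,E$.
Let $\zeta'$ be the mean of $V(\na h)$ on $\tau B'$. Then $|\zeta'-\zeta|\le C\tau^{-N/2}E$ and, by \eqref{decay},
$$
\|V(\na v)-\zeta'\|_{\tau B'}\le C\big(\tau^\gamma+\tau^{-N/2}\sqrt\delta\big)E .
$$
Passing from $\theta(\zeta)$ to $\theta(\zeta')$ multiplies $V(\na v)$ on $\{u>0\}$ by
$$
\Big(\frac{1+\Lambda_0/|\zeta|^2}{1+\Lambda_0/|\zeta'|^2}\Big)^{1/2}=1+O\Big(\delta\,\frac{|\zeta'-\zeta|}{|\zeta|}\Big).
$$
This adds an error at most $C(\tau)\delta E$. Choosing first $\tau$ and then $\e_1$ gives \eqref{step}.

Now let $r$ be the radius of $B$, let $z\in\frac12B$ and put $B^k:=B_{\tau^kr/2}(z)$. Since $1-\theta(\zeta)\le C\e$, we
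have $E(\zeta,B^0)\le C\e|\zeta|$. For $\e_0$ small we can iterate \eqref{step}, and we obtain vectors $\zeta_k$ with
$|\zeta_k-\zeta|\le C\e|\zeta|$ and $E(\zeta_k,B^k)\le C2^{-k}\e|\zeta|$. Thus
$\|V(\na u)-\zeta\|_{B^k}\le C\e|\zeta|$ for all $k$, which gives the first assertion at Lebesgue points.
The vectors $\na u$ and $V(\na v_\theta)$ have the same direction, so
$\big\|\na u/|\na u|-\zeta_k/|\zeta_k|\big\|_{B^k}\le C2^{-k}$. Campanato's criterion gives the second assertion.
\end{proof}

\begin{prop}\label{interior}
Let $B\subset\Omega$ be a ball of radius $r$.
\begin{itemize}
\item[(a)] We have $|\na u|\le C\big(r^{-1}\osc_Bu+\Lambda^{1/p}\big)$ a.e. in $\frac14B$.
\item[(b)] For every $\e>0$ there is $\e'=\e'(\e,N,p)>0$ with the following property. Suppose that
$\Lambda\le\e'|\xi|^p$ and that in $B$ the function $u$ differs by at most $\e'|\xi|r$ from an affine function with
gradient $\xi$. Then $|\na u-\xi|\le\e|\xi|$ a.e. in $\frac14B$, and $\na u/|\na u|$ has a H\"older continuous
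representative there.
\end{itemize}
\end{prop}

\begin{proof}
If $h$ is the $p$-harmonic replacement of $u$ in a ball $B'\subset\Omega$, minimality gives
$\int_{B'}W(\na u,\na h)\le\Lambda|B'|$. Therefore
\begin{equation}\label{repl}
\|V(\na u)-V(\na h)\|_{B'}\le C\sqrt\Lambda .
\end{equation}

(a) Put $A:=(r^{-1}\osc_Bu)^{p/2}+\sqrt\Lambda$. By \eqref{repl} and the gradient estimate for $h$, we have
$\|V(\na u)\|_{\frac12B}\le CA$. Let $z\in\frac14B$ be a Lebesgue point of $V(\na u)$. Let $\zeta_k$ be the mean of $V(\na u)$
on $B^k:=B_{\tau^kr/4}(z)$, and let $O_k:=\|V(\na u)-\zeta_k\|_{B^k}$. For a small fixed $\tau$, \eqref{decay} and
\eqref{repl} give $O_{k+1}\le\frac12O_k+C\sqrt\Lambda$. Hence $|\zeta_0|$, $O_k$ and $|\zeta_{k+1}-\zeta_k|$ are all at most
$CA$. Fix a large constant $K$. If $|\zeta_k|\le KA$ for all $k$, then $|V(\na u(z))|\le KA$. Otherwise, at the first
index with $|\zeta_k|>KA$ we have $|\zeta_k|\le(K+C)A$, and Lemma \ref{flat} applies in $B^k$. It gives
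$|V(\na u(z))|\le C(K+C)A$.

(b) By the comparison principle, the replacement $h$ in $B$ is as close to the affine function as $u$ is. By the
$C^{1,\alpha}$ estimate and interpolation, $\sup_{\frac12B}|\na h-\xi|/|\xi|\to0$ as $\e'\to0$. In view of \eqref{repl}
we may apply Lemma \ref{flat} in $\frac12B$ with $\zeta=V(\xi)$.
\end{proof}

\subsection{Boundary coordinates and two model functions}
Given $y\in\partial\Omega$, choose Cartesian coordinates with $y=0$ and $n(y)=e_N$. In a neighbourhood of uniform size,
$\Omega=\{x_N>f(x')\}$ with $f(0)=0$ and $\na f(0)=0$. Put
$$
X:=(x',\,x_N-f(x')),\qquad \rho:=\Big(|X'|^2+\frac{X_N^2}{p-1}\Big)^{1/2},\qquad U_R:=\{X_N>0,\ \rho<R\}.
$$
Then $\rho$ is comparable to $|x-y|$, and $X_N=(1+o(1))d(x)$ as $x\to y$, uniformly in $y$. The boundary of $U_R$ consists of
a \emph{flat part}, where $X_N=0$, and a \emph{curved part}, where $\rho=R$. On the flat part $u$ equals
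$\tilde g(X'):=g(X',f(X'))$. We have $\na\tilde g(0)=\na_Tg(y)$, and we fix a constant $G$ with $|D^2\tilde g|\le G$ for all
$y$.

We write $\psi(x)=\Psi(X)$. If $\rho$ is small, $\xi\neq0$ and $|\na\Psi-\xi|\le|\xi|/2$, the chain rule gives
$\na\psi=\na\Psi+O(\rho|\na\Psi|)$ and
\begin{equation}\label{chain}
\big|\cN\psi-\cA(\xi):D^2\Psi\big|\le C\Big(\rho+\frac{|\na\Psi-\xi|}{|\xi|}\Big)|D^2\Psi|+C|\na\Psi| .
\end{equation}

The first model function is
$$Q_R(X):=K_1X_N+\frac{|X'|^2-K_2X_N^2}R.$$
Choosing first $K_2$ and then $K_1$ large, depending on $N$ and $p$, we have in $\overline U_R$
\begin{equation}\label{Q}
\cA(\xi):D^2Q_R\le-\frac1R\quad\text{for all }\xi\ne0,\qquad \frac{\rho^2}R\le Q_R\le K_1X_N+\frac{\rho^2}R .
\end{equation}
Also $|\na Q_R|+R|D^2Q_R|\le C$ there. The second model function carries the logarithm.

\begin{lemma}\label{P}
Let $\sigma$ be positively $1$-homogeneous and smooth on $\R^{N-1}\setminus\{0\}$, and let $\vartheta\in\R$. There is a
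positively $1$-homogeneous function $F$, smooth on $\{X_N\ge0\}\setminus\{0\}$ and equal to $\sigma$ on $\{X_N=0\}$, such that
$P:=\mu X_N\log(1/\rho)+F$ solves $LP=\vartheta/\rho$. Here
$$
\mu=\frac{2}{N\omega_N\sqrt{p-1}}\Big(\int_{\mathbb S^{N-2}}\sigma-\vartheta\,\omega_{N-1}\Big),
$$
and $\omega_k$ is the volume of the unit ball of $\R^k$.
\end{lemma}

\begin{proof}
In the variables $Y=(X',X_N/\sqrt{p-1})$ we have $L=\Delta$, $\rho=|Y|$ and
$\Delta(Y_N\log\frac1{|Y|})=-NY_N/|Y|^2$. So we must solve
$$
(\Delta_{\mathbb S}+N-1)F=N\mu\sqrt{p-1}\,Y_N+\vartheta
$$
on the upper unit hemisphere, with $F=\sigma$ on the equator. The Dirichlet kernel of this operator is spanned by $Y_N$.
By the Fredholm alternative and Green's formula, a smooth solution exists if and only if
$$
\int_{\mathbb S^{N-2}}\sigma=\int_{\mathbb S^{N-1}_+}Y_N\big(N\mu\sqrt{p-1}\,Y_N+\vartheta\big)
=\mu\sqrt{p-1}\,\frac{N\omega_N}2+\vartheta\,\omega_{N-1}.\qedhere
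$$
\end{proof}

Note that $|\na F|\le C$ and $|D^2P|\le C/\rho$. We also record that
\begin{equation}\label{pi}
\int_{\mathbb S^{N-2}}X_1^\pm=\omega_{N-2}=\frac{N\omega_N}{2\pi}.
\end{equation}

\section{Growth at the fixed boundary: Proof of Theorem A}\label{sec:A}

\begin{lemma}\label{barrier}
There are $\bar\e,C>0$ with the following property. Let $y\in\partial\Omega$, $\e\le\bar\e$, $R\le\e^2$ and $M\ge\e^{-2}$. Put
$b:=\na_Tg(y)$ and $\lambda:=\sup_{|X'|\le R}|\na\tilde g|$.
\begin{itemize}
\item[(a)] If $u-g(y)\ge-MX_N-\e MR$ on the curved part of $\partial U_R$, then
$$u-g(y)\ge-MX_N-C\e M\rho-C\lambda M^{-p}\rho\log(R/\rho)\quad\text{in }U_R.$$
\item[(b)] If in addition $\tilde g^+(X')\le\tilde g^+(0)+b'\cdot X'+G|X'|^2$ for some $b'$ with $|b'|\le|b|$, then
$$u-g(y)\ge-C|b|\rho-CM(X_N+\rho^2/R)\quad\text{in }U_R.$$
\item[(c)] If $s=\pm M$ and $u-g(y)\le sX_N+\e MR$ on the curved part, then
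$$u-g(y)\le b\cdot X'+sX_N+2\e MQ_R\quad\text{in }U_R.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Define $\theta$ by $\delta=\Lambda_0(2/M)^p$. Put $\kappa:=1-\theta\le CM^{-p}$ and $v:=v_\theta=u-\kappa u^+$.
Take $F$ and $\mu>0$ from Lemma \ref{P} with $\sigma=|X'|$ and $\vartheta=-1$. With $k:=\kappa\lambda$, let
$$
\Psi:=v(y)+b\cdot X'-MX_N-2\e MQ_R-k\big(\mu X_N\log(R/\rho)+F\big).
$$
This function is continuous in $\overline U_R$. On the flat part,
$$v=\tilde g-\kappa\tilde g^+\ge v(y)+b\cdot X'-G|X'|^2-k|X'|\ge\Psi .$$
On the curved part, since $\e M\ge1/\e$,
$$v-v(y)\ge\min\{0,u-g(y)\}\ge-MX_N-\e MR\ge\Psi-v(y).$$

Inside $U_R$ we have $\na\Psi=\xi+O(\e M)$ with $\xi=-(M+k\mu\log(R/\rho))e_N$. In particular $|\na\psi|>M/2$, that is,
$\delta|\na\psi|^p>\Lambda_0$. Put $T:=\e M/R+k/\rho$. Then
$$L\Psi\ge T,\qquad|D^2\Psi|\le CT,\qquad|\na\Psi|\le C(M+kR/\rho)\le C\e T.$$
By \eqref{chain}, $\cN\psi\ge(1-C\e)T>0$. Lemma \ref{touch}(i) now shows that $v-\psi$ has no local minimum in $U_R$.
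Hence $v\ge\psi$, and so $v-v(y)\ge-S$ with $S:=MX_N+C\e M\rho+Ck\rho\log(R/\rho)$. This implies
$u-g(y)\ge-S/\theta\ge-(1+C\e)S$, as required.

(b) Repeat the argument with $k=0$ and with $b-\kappa b'$ in place of $b$.

(c) The function $\Psi:=g(y)+b\cdot X'+sX_N+2\e MQ_R$ lies above $u$ on $\partial U_R$. It satisfies $\cN\psi<0$ by
\eqref{chain} with $\xi=se_N$. By Lemma \ref{touch}(ii) with $\theta=1$, the difference $u-\psi$ has no local maximum in $U_R$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $\e=\bar\e$ and $R\le\bar\e^2$. Since $u$ is bounded, there is $M_0=M_0(R)$ such that for all $M\ge M_0$ the
hypotheses of (a), and of (c) with $s=M$, hold at every $y\in\partial\Omega$. Thus
$$|u-g(y)|\le C\rho\big(M+\lambda M^{-p}\log(R/\rho)\big)\quad\text{in }U_R,\text{ for every }M\ge M_0 .$$
At a given point we choose $M=M_0+(\lambda\log(R/\rho))^{1/(p+1)}$, and we obtain
\begin{equation}\label{growth}
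|u-g(y)|\le C\rho\Big(M_0(R)+\big(\lambda\log(R/\rho)\big)^{\frac1{p+1}}\Big)\quad\text{in }U_R,
\end{equation}
with $C$ independent of $R$. With $R=\bar\e^2$ this gives
\begin{equation}\label{bdry}
|u(x)-g(y)|\le C|x-y|\,\ell(|x-y|)^{\frac1{p+1}}\qquad\text{for }x\in\Omega,\ y\in\partial\Omega .
\end{equation}
The gradient bound follows from \eqref{bdry} and Proposition \ref{interior}(a) in $B_{d(x)/2}(x)$. If
$|x-z|\le d(x)/2$, we integrate it along the segment from $x$ to $z$. Otherwise $x$ and $z$ lie within $3|x-z|$ of one
boundary point, and we use \eqref{bdry} twice. This proves the modulus of continuity.

Suppose that $\sT=\emptyset$. Then $\na\tilde g$ vanishes wherever $\tilde g$ does, so $\tilde g^+$ is $C^1$ and its gradient
$\X{\tilde g>0}\na\tilde g$ is $G$-Lipschitz. Lemma \ref{barrier}(b),(c) then give \eqref{bdry} without the logarithm, and
$u$ is Lipschitz continuous. The converse follows from \eqref{law}, which is proved in the next section.
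\end{proof}

\section{Linear vs logarithmic growth: Proof of Theorem B}\label{sec:B}

\subsection{Lowering a tangent plane}
The next lemma adapts the classical argument for linear developments; see \cite[Lemma 11.17]{CS} and the appendix of
\cite{DK}.

\begin{lemma}\label{lower}
Let $w$ be continuous in $\overline\Omega$ near $y\in\partial\Omega$, and let $\xi\ne0$. Let $E$ be either a closed ball in
$\{X_N>0\}$ or a closed $(N-1)$-dimensional ball in $\{X_N=0\}\setminus\{0\}$. Assume that
\begin{itemize}
\item[(1)] for $\phi\in C^2$, the difference $w-\phi$ has no local maximum at a point of $\Omega$ where
$|\na\phi-\xi|\le|\xi|/2$ and $\cN\phi<0$;
\item[(2)] $w\le\xi\cdot X+o(\rho)$ in $\Omega$, and $w\le\xi\cdot X+G\rho^2$ on $\{X_N=0\}$;
\item[(3)] $w\le\xi\cdot X-cr_j$ on $r_jE$, for some $c>0$ and some sequence $r_j\to0$.
\end{itemize}
Then $w\le\xi\cdot X-\e X_N+o(\rho)$ for some $\e>0$.
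\end{lemma}

\begin{proof}
Consider the operator $\cA(\xi):D^2$ in the half-space. If $E$ is an interior ball, let $\beta$ be the Green function
with pole at the centre of $E$, restricted to the complement of the interior of $E$. Otherwise let $\beta$ be the Poisson
integral of a nonzero, nonnegative smooth function supported in $E$. In both cases $\beta$ is bounded, smooth up to the
boundary, and zero on $\{X_N=0\}\setminus E$. By Hopf's lemma we can normalize it so that $\na\beta(0)=(K_1+1)e_N$.

Fix $K>2\sup\beta$ with $E\subset\{\rho<K\}$. For $r=r_j$ consider, in $U_{Kr}\setminus rE$,
$$
\Psi:=\xi\cdot X+\e\big(Q_{Kr}(X)-r\beta(X/r)\big).
$$
We choose $\e$ small and then $j$ large. By \eqref{chain} and \eqref{Q},
$$\cN\psi\le-\frac\e{Kr}+C'(\e+r)\frac\e r+C'<0,$$
where $C'$ does not depend on $\e$ or $j$. Also $|\na\psi-\xi|\le|\xi|/2$.

On the curved part, $\Psi\ge\xi\cdot X+\e Kr/2\ge w$ by (2). On the part of the boundary that lies in $rE$, we have
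$\Psi\ge\xi\cdot X-\e r\sup\beta\ge w$ by (3). On the rest of the flat part, $\Psi=\xi\cdot X+\e\rho^2/(Kr)\ge w$ by (2).
So (1) yields $w\le\Psi$. Near the origin $\Psi=\xi\cdot X-\e X_N+O(\rho^2)$.
\end{proof}

\subsection{Degenerate points}
Let $y\in\sD$. Lemma \ref{barrier}(b),(c), with $b=b'=0$, give $|u|\le C(X_N+\rho^2)$. Let $w$ be $u^+$ or $u^-$, and put
$$s_w:=\min\{s\ge0: w\le sX_N+o(\rho)\}.$$
We claim that $w=s_wX_N+o(\rho)$. This is clear if $s_w=0$.

Let $s_w>0$, and suppose that $w\le s_wX_N-c\rho$ at points $x_j\to y$, for some $c>0$. Since $w\ge0$, these points approach
$y$ non-tangentially. By Proposition \ref{interior}(a), $w$ is uniformly Lipschitz continuous on balls centred at $x_j$ with
radii comparable to $r_j:=\rho(x_j)$. Along a subsequence, hypothesis (3) of Lemma \ref{lower} therefore holds with
$\xi=s_we_N$ and an interior ball $E$. Hypothesis (2) is clear. Hypothesis (1) follows from Lemma \ref{touch} with
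$\theta=1$ at points where $w>0$. At a point where $w=0$, a local maximum of $w-\phi$ forces $\na\phi=0$, so (1) holds there
too. The conclusion of Lemma \ref{lower} contradicts the definition of $s_w$, and the claim follows.

Hence $u=sX_N+o(\rho)$ with $s=s_{u^+}-s_{u^-}$. If $s\ne0$, then $X_N=o(\rho)$ on $\Gamma$, because $u=0$ there. If $s=0$,
the same follows from \eqref{nondeg} with $r=d(x)/2$. This proves Theorem B at points of $\sD$.

\subsection{Transversal points}
For $y\in\sT$ we put $a:=|\na_Tg(y)|$ and rotate the tangential coordinates so that $|\tilde g-aX_1|\le G|X'|^2$.
We first show that the normal slope is $-\infty$.

\begin{lemma}\label{infinite}
Let $y\in\sT$ and $M>0$. Then $u\le-MX_N+3a\rho$ in $\overline U_R$ for all sufficiently small $R$.
\end{lemma}

\begin{proof}
By Lemma \ref{barrier}(c), $u\le aX_1+s_0X_N+o(\rho)$ for some $s_0>0$. Choose $\theta\in(\frac12,1)$ so close to $1$ that
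$\delta\,2^p(a+M+s_0)^p<\Lambda_0$. Let $v:=v_\theta\le u$ and
$$s:=\inf\{s'\in\R: v\le aX_1+s'X_N+o(\rho)\}\le s_0 .$$
Suppose that $s\ge-M$. We apply Lemma \ref{lower} to $w=v$, with $\xi=ae_1+se_N$ and
$E=\{X_N=0,\ |X'-e_1|\le\frac12\}$. Hypothesis (1) follows from Lemma \ref{touch}(ii) and the choice of $\theta$, and (2) is
clear. For (3), note that on $rE$ and for small $r$
$$v=\tilde g-(1-\theta)\tilde g^+\le aX_1-(1-\theta)ar/8 .$$
The conclusion of the lemma contradicts the definition of $s$. So $v\le aX_1-MX_N+o(\rho)$, and it remains to use
$u\le v+v^+$.
\end{proof}

We now construct the sharp barriers. For small $\eta>0$ choose smooth, positively $1$-homogeneous functions $\sigma_\pm$ with
$$
X_1^+\le\sigma_+\le X_1^++\eta|X'|,\qquad \max\{0,\,X_1^--\eta|X'|\}\le\sigma_-\le X_1^- .
$$
Let $F_\pm,\mu_\pm,P_\pm$ be given by Lemma \ref{P} with $\sigma=\sigma_\pm$ and $\vartheta=\mp\eta$. By \eqref{pi},
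$\mu_\pm=(\pi\sqrt{p-1})^{-1}+O(\eta)$. Put
$$
A_\pm:=(1\pm\eta)\frac{\Lambda_0}p,\qquad c_\pm:=(p+1)\mu_\pm A_\pm=c_*+O(\eta).
$$

\begin{prop}\label{sharp}
Given $a_1>0$ and a small $\eta>0$, there is $C$ such that the following holds for all sufficiently small $\e$ and
for either choice of sign. Let $y\in\sT$ with $a\ge a_1$, let $R\le\e^2$ and $M\ge\e^{-2}$, and set
$$B=B_\pm:=\big(M^{p+1}+c_\pm a\log(R/\rho)\big)^{\frac1{p+1}}.$$
If $\pm(u+MX_N)\ge-\e MR$ on the curved part of $\partial U_R$, then
\begin{equation}\label{two}
\pm\big(u-aX_1+BX_N\big)\ge-2\e MQ_R-CB^{1-p}\rho\qquad\text{in }U_R .
\end{equation}
\end{prop}

\begin{proof}
In this proof constants may also depend on $a_1$ and $\eta$. We regard $B$ and $\kappa:=A_\pm B^{-p}\le C\e^2$ as functions of
$t=\log(R/\rho)$. Then
\begin{equation}\label{ode}
B'=\mu_\pm a\kappa,\qquad |\kappa'|+|\kappa''|\le C\kappa^2/B .
\end{equation}
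For $s\ge0$ define
$$
\Psi:=aX_1-BX_N-a\kappa F_\pm\mp2\e MQ_R,\qquad w_s:=(\Psi\mp s)+\kappa\,(\Psi\mp s)^\pm .
$$
These functions are continuous in $\overline U_R$, and $|\Psi|\le CB\rho$. Hence
\begin{equation}\label{w0}
w_0=aX_1-BX_N\mp2\e MQ_R+O(B^{1-p}\rho),
\end{equation}
and it suffices to prove that $\pm(u-w_0)\ge0$.

\smallskip\noindent\emph{Step 1: the boundary of $U_R$.}
On the curved part $B=M$ and $Q_R\ge R$. So \eqref{w0} and the hypothesis give $\pm(u-w_0)\ge\e MR-CR\ge0$.

On the flat part put $S:=2\e M\rho^2/R\ge2G\rho^2$. For the upper sign, $\Psi^+\le aX_1^+$, and so
$$w_0\le aX_1+a\kappa(X_1^+-\sigma_+)-S\le\tilde g .$$
For the lower sign, $\Psi\le aX_1+S$, whence $\Psi^-\ge aX_1^--S$ and
$$w_0\ge aX_1+a\kappa(X_1^--\sigma_-)+(1-\kappa)S\ge\tilde g .$$

\smallskip\noindent\emph{Step 2: the differential inequalities.}
By \eqref{ode},
$$
\na\Psi=-Be_N+O(\e B),\qquad D^2\Psi=-a\kappa D^2P_\pm\mp2\e MD^2Q_R+O(\kappa^2/\rho).
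$$
With $T:=\e M/R+\kappa/\rho$, this gives $\pm L\Psi\ge cT$ and $|D^2\Psi|\le CT$.

We also have $B\le C\e T$. If $B\le2M$, this follows from $R\le\e^2$. If $B>2M$, then $B^{p+1}\le Ct\le CR/\rho$, and so
$B\le C\kappa B^{p+1}\le CRT$.

Now \eqref{chain}, with $\xi=-Be_N$, and the definition of $\kappa$ show that for small $\e$
\begin{equation}\label{strict}
\pm\cN\psi>0\qquad\text{and}\qquad\pm\big(p\kappa|\na\psi|^p-\Lambda_0\big)>0\qquad\text{in }U_R .
\end{equation}
Where $\pm(\Psi\mp s)>0$ we have $w_s=(1\pm\kappa)(\Psi\mp s)$ and $|\Psi\mp s|\le|\Psi|\le CB\rho$. There \eqref{ode} gives,
in the variables $X$,
$$\na w_s=-Be_N+O(\e B),\qquad D^2w_s=D^2\Psi+O(\kappa T).$$
The same argument then applies to $w_s$. Thus $\pm\cN w_s>0$ wherever $\Psi\mp s\ne0$.

\smallskip\noindent\emph{Step 3: sliding.}
The function $\pm(u-w_s)$ is strictly increasing in $s$, and it is positive for large $s$. Let $s\ge0$ be the least value
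for which it is nonnegative in $\overline U_R$, and suppose that $s>0$. Then it vanishes at some point $z$, and $z\in U_R$
by Step 1. Write $\phi:=\psi\mp s$. If $\phi(z)\ne0$, then $u(z)\ne0$, and Step 2 contradicts Lemma \ref{touch} with $\theta=1$.
Hence $\phi(z)=0$.

For the upper sign, use \eqref{strict} to choose a constant $\bar\kappa<\kappa(z)$ with
$p\bar\kappa|\na\phi(z)|^p>\Lambda_0$, and let $\theta=1/(1+\bar\kappa)$. Near $z$ we have $u\ge\phi+\bar\kappa\phi^+$.
This means $v_\theta\ge\phi$, with equality at $z$. Since $\delta=(1+\bar\kappa)^p-1\ge p\bar\kappa$, we contradict
Lemma \ref{touch}(i).

For the lower sign, choose $\bar\kappa\in(\kappa(z),1)$ with $p\bar\kappa|\na\phi(z)|^p<\Lambda_0$, and let
$\theta=1-\bar\kappa$. Near $z$ we have $u\le\phi^+-\theta\phi^-$. This means $v_\theta\le\theta\phi$, with equality at $z$.
Since $\delta\theta^p=1-\theta^p\le p\bar\kappa$, we contradict Lemma \ref{touch}(ii). So $s=0$ in both cases.
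\end{proof}

\begin{proof}[End of the proof of Theorem B]
Fix $y_0\in\sT$ and a small $\eta$. Let $a_0:=|\na_Tg(y_0)|$ and $a_1:=a_0/2$. Take $\e$ as in Proposition \ref{sharp},
with $4a_0\e\le1$.

For the upper sign take $R=\e^2$, and take $M\ge\e^{-2}$ so large that $\e MR\ge\sup|u|$. The hypothesis of the
proposition then holds trivially.

For the lower sign take $M=\e^{-2}$. By Lemma \ref{infinite} there is $R\le\e^2$ such that, in the coordinates centred at
$y_0$, we have $u+MX_N\le3a_0R<\e MR$ on the curved part. The function $u$ is uniformly continuous, and $X_N$ and $\rho$
depend continuously on the centre. So the hypothesis also holds for all $y\in\sT$ near $y_0$, with the same $M$ and $R$.

Thus both inequalities \eqref{two} hold for these $y$. As $\rho\to0$ we have, uniformly in $y$,
$$
B_\pm=\Big(\big(c_\pm/c_*\big)^{\frac1{p+1}}+o(1)\Big)m_y(|x-y|),\qquad
MQ_R+B_\pm^{1-p}\rho=o(B_\pm X_N)+o(\rho).
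$$
Recall that $c_\pm\to c_*$ as $\eta\to0$, that $aX_1=\na_Tg(y)\cdot(x-y)$ and that $X_N=(1+o(1))d(x)$. For each $\eta$, a compact
subset of $\sT$ is covered by finitely many of the above neighbourhoods. This proves \eqref{law}, with the stated
uniformity. On $\Gamma$ we have $u=0$, so \eqref{law} gives $d(x)\le C|x-y|/m_y(|x-y|)=o(|x-y|)$.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

\begin{proof}[Proof of Theorem C]
Let $x\to y_0$ in $\Omega$. Write $r=r(x)$, $d=d(x)\le r$ and $M:=m_{y_0}(r)\to\infty$. Let $z\in Z$ and
$y\in\partial\Omega$ be points nearest to $x$.

\smallskip\noindent\emph{Step 1: flatness at scale $r$.}
For every fixed $K$,
\begin{equation}\label{scale-r}
\sup_{\Omega\cap B_{Kr}(z)}|u+M\,d(\cdot)|=o(Mr).
\end{equation}
At distance at least $r/M$ from $z$ this follows from \eqref{law}, because $\log M=o(\log\frac1r)$. At smaller distances
both terms are $O(r)$, by Theorem A.

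\smallskip\noindent\emph{Step 2: flatness at smaller scales.}
Use the coordinates centred at $y$. Fix $K=K(p)$ such that $\Omega\cap B_{2s}(y)\subset U_{Ks}$ for small $s$, and let $R=Kr$.
By \eqref{scale-r} and $g(y)=O(r)$, Lemma \ref{barrier}(a), and (c) with slope $-M$, apply with some $\e=o(1)$. Hence
$$|u-g(y)+MX_N|\le o(M)\rho+CM^{-p}\rho\log(R/\rho)\quad\text{in }U_R .$$
With $s:=\max\{d,\,r/M^2\}$ we have $\log(R/s)\le C\log M$, and therefore
\begin{equation}\label{scale-s}
\sup_{\tilde x\in\Omega\cap B_{2s}(y)}\big|u(\tilde x)-g(y)+M\,n(y)\cdot(\tilde x-y)\big|=o(Ms).
\end{equation}

\smallskip\noindent\emph{Step 3: the gradient.}
If $s=d$, we apply Proposition \ref{interior}(b) in $B_{d/2}(x)$. It shows that $\na u=-M(n(y)+o(1))$ a.e. near $x$, and
that $\na u/|\na u|$ is H\"older continuous near $x$.

If $s>d$, then $\dist(y,Z)\ge r/2$, so $|g(y)|\ge cr$ by transversality. By \eqref{scale-s}, $|u-g(y)|\le Cr/M$ in
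$\Omega\cap B_{2s}(y)$. So $u$ has no zeros there, and it is $p$-harmonic. The rescaled function
$(u(y+s\,\cdot)-g(y))/(Ms)$ has boundary values tending to $0$ in $C^2$. Lieberman's estimate upgrades \eqref{scale-s} to
$\na u=-M(n(y)+o(1))$ in $\Omega\cap B_s(y)$, a set which contains $x$. This proves \eqref{grad}.

\smallskip\noindent\emph{Step 4: the free boundary.}
Use Cartesian coordinates centred at $y_0$, and consider a small cylinder $\{|x'|<r_0,\ f(x')<x_N<r_0\}$. By \eqref{grad},
$\partial_Nu\le-1$ a.e. in it. By \eqref{law}, $u<0$ on its top. So the vertical segment over $x'$ contains a zero of $u$
exactly when $\tilde g(x')>0$. That zero is unique and $u$ changes sign there. Its height $f_1(x')$ satisfies
$0<f_1-f\le\tilde g$. Thus $\Gamma=\{u=0\}$ in the cylinder, and $\Gamma$ is the graph of $f_1$ over $\{\tilde g>0\}$.

Every $x\in\Gamma$ near $y_0$ belongs to the first case of Step 3. So $\nu:=\na u/|\na u|$ is continuous near $x$. For each
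$\e>0$, in a small neighbourhood of $x$ the function $u$ is strictly increasing along all unit vectors $e$ with
$e\cdot\nu(x)\ge\e$. Hence $\Gamma$ is a $C^1$ hypersurface with normal $\nu$. By \eqref{grad}, applied at each $z\in Z$ near
$y_0$, we have $\nu\to-n(z)$ at $z$. So $\na f_1$ extends continuously to $\{\tilde g=0\}$, where it equals $\na f$.
This is the asserted $C^1$ regularity and tangency.

Finally let $x\in\Gamma$, and let $z\in Z$ be nearest to $x$. Then $x-z$ is orthogonal to $Z$, and $d(x)=o(r)$ by \eqref{law}.
Hence $|\na_Tg(z)\cdot(x-z)|=(1+o(1))|\na_Tg(y_0)|\,r$. Inserting this and $u(x)=0$ into \eqref{law} gives \eqref{depth}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By compactness it suffices to compute the essential upper limit as $x\to y_0$, for each $y_0\in\partial\Omega$. If
$g(y_0)\ne0$, it is $0$ by Lieberman's estimate. If $y_0\in\sT$, it equals $c_*|\na_Tg(y_0)|$ by \eqref{grad}, because
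$r(x)\ge d(x)$ and the two are comparable in non-tangential cones at $y_0$. If $y_0\in\sD$, we can make $\lambda$ in
\eqref{growth} arbitrarily small, for all $y$ near $y_0$, by taking $R$ small. By Proposition \ref{interior}(a) the upper
limit is at most $C\lambda$, so it is $0$.
\end{proof}

\end{document}
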